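# Dispersive estimates for spherical Schrödinger operators with critical potentials and arbitrary threshold behaviour

Claude

*Autonomous unpublished manuscript*

**Abstract.** For half-line Schrödinger operators with $\int_r^\infty|V|\le M/r$, we prove that the $|t|^{-1/2}$ dispersive estimate holds if and only if the generalized eigenfunctions are uniformly bounded. We then decide the estimate for all potentials $l(l+1)x^{-2}+o(x^{-2})$, with no regularity assumption and no assumption at zero energy. This settles the resonant case left open by Kostenko, Teschl and Toloza. For perturbations with finite first moment, the estimate fails exactly when $0<l<1$ and zero is a resonance or an eigenvalue, and we find the exact decay rate in that case.

## 1. Introduction

Let $V\in L^1_{\rm loc}(0,\infty)$ be real, and let $H$ be a self-adjoint realization of $\tau=-d^2/dx^2+V$ in $L^2(0,\infty)$. Let $P_c$ be the projection onto its continuous subspace, and put $D(t)=\|e^{-itH}P_c\|_{L^1\to L^\infty}$. The dispersive estimate is
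$$D(t)\le C|t|^{-1/2}\qquad(t\ne0).\tag{DE}$$

### 1.1. Known results

For $V=l(l+1)x^{-2}+q$ with the Friedrichs boundary condition, the decay $D(t)=O(|t|^{-1/2})$ is known in the following cases.

* For $q=0$, by Kovařík and Truc [14]. Other boundary conditions are treated in [7].
* For $l=0$ and $\int_0^\infty x|q|<\infty$, by Weder [19]. The analogous first-moment results on the line are in [4, 5].
* For $l>-\frac12$, by Kostenko, Teschl and Toloza [13], if $\int_0^1|q|+\int_1^\infty x^{\max(2,l+1)}|q|<\infty$ and zero is neither a resonance nor an eigenvalue.
* For $l=-\frac12$, by Holzleitner, Kostenko and Teschl [8], if $\int_0^1|q|+\int_1^\infty x\log^2(1+x)|q|<\infty$ and zero is not a resonance.

To my knowledge these are the best results for this class. Both [13] and [8] explicitly leave the resonant case open.

There are also results for smooth potentials with prescribed structure: inverse-square tails with symbol-type remainders [17], and Coulomb-like potentials [2, 9]. The Coulomb-like potentials lie outside the class considered here. Slow decay caused by threshold states is classical in weighted $L^2$ spaces [10, 18]. Low-energy asymptotics of Jost functions under moment conditions are due to Klaus [11].

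### 1.2. New results

We begin with the direct improvement of [13] and [8]. As in [13], zero is a *resonance or eigenvalue* if the regular zero-energy solution is asymptotic to $cx^{-l}$ at infinity.

**Theorem A.** *Let $V=l(l+1)x^{-2}+q$, where $l\ge-\frac12$ and $\int_0^\infty x|q|\,dx<\infty$. Let $H$ be the Friedrichs realization if $l\ge0$, and any self-adjoint realization if $l<0$. Then (DE) holds, unless $0<l<1$ and zero is a resonance or eigenvalue. In that case, as $|t|\to\infty$,*
$$D(t)\asymp |t|^{-|l-1/2|}\quad(l\ne\tfrac12),\qquad D(t)\asymp\frac1{\log|t|}\quad(l=\tfrac12).$$

This is a special case of results that need no moment condition. Consider two hypotheses.

**(H1)** $M:=\sup_{r>0}\,r\int_r^\infty|V|\,dx<\infty$.

**(H2)** There is a solution $\phi(z,\cdot)\not\equiv0$ of $\tau\phi=z\phi$, real entire in $z$, which is square integrable near $0$ and satisfies the boundary condition of $H$ there, if there is one.

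Hypothesis (H1) is scale invariant and allows every measurable $V$ with $|V|\le Cx^{-2}$. Hypothesis (H2) is equivalent to discreteness of the spectrum of $H$ restricted to $(0,c)$, with a self-adjoint condition at $c$ [12, §2]. In particular, (H2) always holds in the limit circle case.

For $k>0$, define $A(k)>0$ and the generalized eigenfunction $\Psi$ by
$$\Psi(k,x)=\frac{\phi(k^2,x)}{A(k)}=\sin(kx+\delta(k))+o(1)\qquad(x\to\infty).$$

**Theorem B.** *Under (H1) and (H2) the following are equivalent:*

1. *(DE) holds;*
2. $\liminf_{t\to\infty}t^{1/2}D(t)<\infty$;
3. $\sup_{k,x>0}|\Psi(k,x)|<\infty$.

*The constant in (DE) depends only on $M$ and $\sup|\Psi|$.*

Next suppose that, for some $a_0,a_\infty\in\mathbb R$,
$$\lim_{r\to0}\int_r^{2r}x\Big|V-\frac{a_0}{x^2}\Big|dx=0,\qquad\lim_{r\to\infty}\int_r^{2r}x\Big|V-\frac{a_\infty}{x^2}\Big|dx=0.\tag{AS}$$
Let $H$ be the Friedrichs realization if $a_0\ge0$, and any self-adjoint realization if $a_0<0$. Summing over dyadic intervals gives (H1), and (H2) is verified in Lemma 7. Put
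$$u=\phi(0,\cdot),\qquad U(r)=\int_0^ru^2\,dx,\qquad u^*(r)=\sup_{0<x\le r}|u(x)|.$$
If $a_\infty\ge0$, write $a_\infty=l(l+1)$ with $l\ge0$. Then $xu'/u$ tends to $l+1$ or to $-l$ at infinity (Lemma 6). We call $H$ *exceptional* if $a_\infty\ge0$ and the limit is $-l$.

**Theorem C.** *Assume (AS). Then $D(t)\le C|t|^{-1/2}$ for $0<|t|\le1$. Moreover:*

1. *If $H$ is not exceptional, or if $l>1$, then (DE) holds.*
2. *If $H$ is exceptional and $l=0$, then (DE) holds if and only if $u^*(r)=O(|u(r)|)$ as $r\to\infty$.*
3. *If $H$ is exceptional and $l=1$, then (DE) holds if and only if $u(r)=O(1/r)$ as $r\to\infty$.*
4. *If $H$ is exceptional and $0<l<1$, then (DE) fails and, with $1/\infty=0$,*
$$D(t)\asymp\frac1{U(|t|^{1/2})}-\frac1{U(\infty)}\qquad(|t|\to\infty).$$

Above the Hardy potential no asymptotics are needed, and inverse-square decay is the sharp size condition.

**Theorem D.** *(a) If (H1) holds and $V\ge-1/(4x^2)$, the Friedrichs realization satisfies $\|e^{-itH}\|_{L^1\to L^\infty}\le C(M)|t|^{-1/2}$ for all $t\neq0$.*

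*(b) For every positive function $\omega$ with $\omega(x)\to\infty$ as $x\to\infty$, there is a bounded $V$, vanishing on $(0,1)$, such that $0\le V\le\omega(x)x^{-2}$ and the Dirichlet realization satisfies $t^{1/2}D(t)\to\infty$.*

The proof of Theorem B works on one dyadic frequency block at a time. On each block, (H1) gives Hölder regularity of order $3/4$ in $k$ in the region $kx\gtrsim1$. In the region $kx\lesssim1$, a convexity argument shows that boundedness of $\Psi$ already implies its regularity in $k$. Since $3/4>1/2$, the blocks can be summed. Splitting at $kx\sim1$ is standard (see [17]).

## 2. Preliminaries

Write $W(f,g)=fg'-f'g$. Formulas (1)–(5) below use only (H2) and $V\in L^1(1,\infty)$.

The map $z\mapsto\phi(z,\cdot)\in L^2(0,c)$ is holomorphic. Indeed, given $z_0$, let $H_c$ be the restriction of $H$ to $(0,c)$ with a boundary condition at $c$ that $\phi(z_0,\cdot)$ does not satisfy. Near $z_0$, the function $\phi(z,\cdot)$ is a holomorphic scalar multiple of $(H_c-z_0)(H_c-z)^{-1}\phi(z_0,\cdot)$. Lagrange's identity reads
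$$W(\phi(w,\cdot),\phi(z,\cdot))(x)=(w-z)\int_0^x\phi(w,y)\phi(z,y)\,dy.\tag{1}$$

The Jost solution $f(k,x)=e^{ikx}m(k,x)$ is defined for $\operatorname{Im}k\ge0$, $k\neq0$, by
$$m(k,x)=1+\int_x^\infty\frac{e^{2ik(y-x)}-1}{2ik}V(y)m(k,y)\,dy.\tag{2}$$
Let $F(k)=W(f(k,\cdot),\phi(k^2,\cdot))$. For $k>0$ we have $W(f,\bar f)=-2ik$, so $\phi=k^{-1}\operatorname{Im}(\bar Ff)$. Thus $F(k)\ne0$ and
$$A=|F|/k,\qquad e^{i\delta}=\bar F/|F|,\qquad\Psi=\operatorname{Im}(e^{i\delta}f).\tag{3}$$

The Green function of $H$ is $\phi(k^2,x)f(k,y)/F(k)$ for $x\le y$. It is meromorphic in $\operatorname{Im}k>0$ and continuous up to $k>0$, where its imaginary part is $\Psi(k,x)\Psi(k,y)/k$. Hence $P_c=\mathbf 1_{(0,\infty)}(H)$. By Stone's formula, if $\varphi$ is bounded with compact support in $(0,\infty)$, then $\varphi(\sqrt H)P_c$ has kernel
$$\frac2\pi\int_0^\infty\varphi(k)\Psi(k,x)\Psi(k,y)\,dk.\tag{4}$$
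By complex conjugation $D(-t)=D(t)$, so we take $t>0$ from now on.

The function $R=(\Psi^2+k^{-2}\Psi'^2)^{1/2}$ tends to $1$ as $x\to\infty$, and $|(R^2)'|=2k^{-2}|V\Psi\Psi'|\le k^{-1}|V|R^2$. Therefore
$$|\log R(k,x)|\le\frac1{2k}\int_x^\infty|V|.\tag{5}$$
Under (H1) the right side is at most $M/(2kx)$.

Finally, put
$$B(k)=\sup_{x>0}|\Psi(k,x)|\ge1,\qquad B^*(\mu)=\sup_{k\ge\mu}B(k),\qquad L=\sup_{k>0}\,k\int_0^{1/k}\Psi(k,x)^2dx.$$

## 3. Regularity on a dyadic block

Let $I=[\frac12,2]$. We use the Banach algebra $C^{3/4}(I)$, whose norm is the sup norm plus the Hölder seminorm.

**Lemma 1.** *Assume (H1), (H2) and $L<\infty$. For all $\lambda,x>0$ one can write*
$$\Psi(\lambda s,x)=\sum_{\sigma=-1}^1e^{i\sigma\lambda sx}b_\sigma(s)\quad(s\in I),\qquad\|b_\sigma\|_{C^{3/4}(I)}\le C(M,L)B^*(\lambda/4).$$

*Proof.* Replacing $V$ by $\lambda^{-2}V(\cdot/\lambda)$ preserves $M$ and $L$ and replaces $\Psi(k,x)$ by $\Psi(\lambda k,x/\lambda)$. So let $\lambda=1$ and $B^*=B^*(1/4)$. Constants below depend only on $M$ and $L$.

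*Step 1: the Jost solution.* By (H1),
$$\int_1^\infty y^{3/4}|V|\,dy=\int_1^\infty|V|+\frac34\int_1^\infty y^{-1/4}\int_y^\infty|V|\;dy\le4M.$$
For $1\le x\le y$, the function $k\mapsto e^{2ik(y-x)}$ has $C^{3/4}(I)$ norm at most $3y^{3/4}$. Iterate (2) in this algebra, and use $m'=-\int_x^\infty e^{2ik(y-x)}Vm\,dy$. This gives
$$\|m(\cdot,x)\|_{C^{3/4}(I)}+\|m'(\cdot,x)\|_{C^{3/4}(I)}\le C\qquad(x\ge1).\tag{6}$$

*Step 2: the phase.* For real $z$ write $\phi(z,1)=N(z)\sin\theta(z)$ and $\phi'(z,1)=N(z)\cos\theta(z)$, with $N>0$ and $\theta$ smooth. By (1),
$$\theta'(z)=N(z)^{-2}\int_0^1\phi(z,y)^2dy.$$
For $k\in[\frac14,4]$, (5) gives $N(k^2)\asymp A(k)$ and $\int_0^1\Psi(k,y)^2dy\le4L+e^M$. Hence
$$0\le\theta'\le C_1\quad\text{on }[\tfrac1{16},16].\tag{7}$$
By (6) and (7), the function
$$F(k)/N(k^2)=f(k,1)\cos\theta(k^2)-f'(k,1)\sin\theta(k^2)$$
is bounded in $C^{3/4}(I)$. Its modulus is $kA(k)/N(k^2)\asymp1$. So $e^{i\delta(k)}$ and $N(k^2)/A(k)$ are bounded in $C^{3/4}(I)$. With (3) and (6), this proves the lemma for $x\ge1$, with $b_0=0$.

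*Step 3: a factorization for $x<1$.* Fix $x\in(0,1)$. We take $b_{\pm1}=0$ and $b_0=\Psi(\cdot,x)$. The function $\psi(z)=\phi(z,x)/N(z)$ satisfies $|\psi|\le CB^*$ on $[\frac1{16},16]$. By Step 2 it suffices to prove
$$|\psi'(z_0)|\le CB^*\qquad(z_0\in[\tfrac14,4]).\tag{8}$$
Let $\rho=\min(\frac18,1/C_1)$, $\Delta=\{z\in\mathbb C:|z-z_0|<\rho\}$, $J=\Delta\cap\mathbb R$ and $\theta_0=\theta(z_0)$. Let $h(z,\cdot)$ solve $\tau h=zh$ with $h(z,1)=\cos\theta_0$ and $h'(z,1)=-\sin\theta_0$. Put $E(z)=W(h,\phi)$. By (7),
$$E=N\cos(\theta-\theta_0)\ge N/2\quad\text{on }J.$$

The function $G(z)=\phi(z,x)h(z,x)/E(z)$ is the diagonal value of the Green function of a self-adjoint operator on $(0,1)$. It is holomorphic on $\Delta$, real on $J$, and has positive imaginary part in the upper half-disc. So $G'>0$ on $J$, and $G$ has at most one zero $z_1$ in $\Delta$, which is real and simple.

Put $p_0(z)=(z-z_1)/\rho$ if this zero exists. Otherwise let $p_0=\pm1$ be the sign of $G$ on $J$. Then $G_0=G/p_0$ is positive on $J$ and omits $(-\infty,0]$ on $\Delta$. Thus $|\operatorname{Im}\log G_0|<\pi$ on $\Delta$. The gradient estimate for bounded harmonic functions gives
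$$|G_0'/G_0|\le C/\rho\qquad(|z-z_0|\le\rho/2).\tag{9}$$

The real entire function $h(\cdot,x)$ has order at most $\frac12$. Its zeros are real, since they are eigenvalues of a regular self-adjoint problem on $[x,1]$. Its only possible zero in $J$ is a simple zero at $z_1$. If this zero occurs, put $h_0=h(\cdot,x)/p_0$ and $p=1$. Otherwise put $h_0=h(\cdot,x)$ and $p=p_0$.

By Hadamard's theorem, $(\log|h_0|)''=-\sum_j(z-d_j)^{-2}\le0$ on $J$, where the $d_j$ are the zeros of $h_0$. Hence $1/|h_0|$ is convex on $J$. We have obtained, on $J$,
$$\frac{\phi(z,x)}{E(z)}=\pm p(z)g(z)\Gamma(z),\qquad g=\frac{G_0}{G_0(z_0)},\quad\Gamma=\frac{G_0(z_0)}{|h_0|},$$
where $\Gamma$ is positive and convex.

*Step 4: proof of (8).* For real $z$ with $|z-z_0|\le\rho/2$ we have
$$|pg\Gamma|\le CB^*,\qquad|p|\le2,\qquad|p'|\le1/\rho,\qquad g\asymp1,\qquad|g'|\le C/\rho,$$
the last two by (9). Each of the intervals $z_0\pm[\rho/4,\rho/2]$ contains a point where $|p|\ge\frac18$, and there $\Gamma\le CB^*$. Convexity and positivity now give $\Gamma(z_0)\le CB^*$ and $|\Gamma'(z_0)|\le CB^*/\rho$. Since $\psi=\pm\cos(\theta-\theta_0)\,pg\Gamma$, (8) follows. ∎

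## 4. Proof of Theorem B

**Lemma 2.** *Let $b\in C^{3/4}(\mathbb R)$ be supported in $I$, and let $T>0$, $P\in\mathbb R$. Then*
$$\Big|\int e^{-iTs^2+iPs}b(s)\,ds\Big|\le C\|b\|_{C^{3/4}}\begin{cases}T^{-1/2}&\text{always},\\ T^{-3/4}&\text{if }P/T\notin[\frac12,8].\end{cases}$$

*Proof.* Since $\frac34>\frac12$, Bernstein's theorem bounds the $L^1$ norm of the Fourier transform of $b$ by $C\|b\|_{C^{3/4}}$. The first bound is then the free dispersive estimate on $\mathbb R$.

For the second, let $\Lambda=T+|P|$ and $\xi(s)=(Ps-Ts^2)/\Lambda$. On $I$ we have $|\xi'|\asymp1$ and $|\xi''|\le2$. The integral therefore equals $\int e^{i\Lambda\xi}\tilde b(\xi)\,d\xi$, where $\tilde b$ has support of bounded length and $\|\tilde b\|_{C^{3/4}}\le C\|b\|_{C^{3/4}}$. Writing this as $\frac12\int e^{i\Lambda\xi}[\tilde b(\xi)-\tilde b(\xi+\pi/\Lambda)]\,d\xi$ gives the bound $C\Lambda^{-3/4}\|b\|_{C^{3/4}}$. ∎

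Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

**Proposition 3.** *Assume (H1), (H2) and $L<\infty$. If $\mu\ge t^{-1/2}$, then*
$$\|e^{-itH}(1-\chi(\sqrt H/\mu))P_c\|_{L^1\to L^\infty}\le C(M,L)\,t^{-1/2}B^*(\mu/2)^2.$$

*Proof.* Let $\eta(s)=\chi(s)-\chi(2s)$, which is supported in $I$, and let $\lambda_j=2^j\mu$. Then $1-\chi(k/\mu)=\sum_{j\ge1}\eta(k/\lambda_j)$. Fix $x,y$. By (4) and Lemma 1, the kernel $K_j(x,y)$ of $e^{-itH}\eta(\sqrt H/\lambda_j)P_c$ is a sum of nine terms
$$\lambda_j\int e^{-iT_js^2+i\lambda_j(\sigma x+\sigma'y)s}\,b_{j\sigma\sigma'}(s)\,ds,\qquad\sigma,\sigma'\in\{-1,0,1\}.$$
Here $T_j=t\lambda_j^2\ge4^j$, and the amplitudes are supported in $I$ with $C^{3/4}$ norm at most $CB^*(\mu/2)^2$.

For fixed $\sigma,\sigma'$, the ratio $(\sigma x+\sigma'y)/(t\lambda_j)$ lies in $[\frac12,8]$ for at most five values of $j$. For these, Lemma 2 gives the factor $\lambda_jT_j^{-1/2}=t^{-1/2}$. For all other $j$ it gives $\lambda_jT_j^{-3/4}\le2^{-j/2}t^{-1/2}$. Hence
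$$\sum_j|K_j(x,y)|\le Ct^{-1/2}B^*(\mu/2)^2.$$
The series of operators converges strongly in $L^2$, so the claim follows. ∎

If $B\in L^2(0,2\mu)$, then by (4) and dominated convergence $e^{-itH}\chi(\sqrt H/\mu)P_c$ has the continuous kernel
$$K^\mu_t(x,y)=\frac2\pi\int_0^\infty\chi(k/\mu)e^{-itk^2}\Psi(k,x)\Psi(k,y)\,dk.$$
So for $\mu\ge t^{-1/2}$ and every $x>0$, Proposition 3 gives
$$|K^\mu_t(x,x)|-\frac{CB^*(\mu/2)^2}{\sqrt t}\ \le\ D(t)\ \le\ \int_0^{2\mu}B(k)^2dk+\frac{CB^*(\mu/2)^2}{\sqrt t}.\tag{10}$$
Since $L\le\sup\Psi^2$, the choice $\mu=t^{-1/2}$ proves 3 ⇒ 1 in Theorem B. The implication 1 ⇒ 2 is trivial. The next proposition gives 2 ⇒ 3.

**Proposition 4.** *Assume (H2), and that $x\mapsto\int_x^\infty|V|$ belongs to $L^2(1,\infty)$. Then*
$$d:=\liminf_{t\to\infty}t^{1/2}D(t)\ge\pi^{-1/2}\sup_{k,x}|\Psi(k,x)|.$$

*Proof.* Let $g\in C_c(0,\infty)$ and $\hat g(k)=\sqrt{2/\pi}\int\Psi(k,x)g(x)\,dx$. Fix $0<k_1<k_2$. For $n$ with $[k_1,k_2]\subset[1/n,n]$, put $g_n=\mathbf 1_{[1/n,n]}(\sqrt H)P_cg$. By (4),
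$$e^{-itH}g_n(x)=\sqrt{2/\pi}\int_{1/n}^ne^{-itk^2}\Psi(k,x)\hat g(k)\,dk.$$
By (2) and (3), $|\Psi(k,x)-\sin(kx+\delta(k))|\le C_n\int_x^\infty|V|$ for these $k$ and $x\ge1$. By the Riemann–Lebesgue lemma and dominated convergence, replacing $\Psi$ by the sine causes an error that tends to $0$ in $L^2(1,\infty)$ as $t\to\infty$.

What remains is a free wave $(2\pi)^{-1/2}\int_{\mathbb R}e^{ikx-itk^2}\varphi(k)\,dk$, with $\varphi\in L^2$ and $|\varphi|=|\hat g|$ on $[k_1,k_2]$. Its modulus is $(2t)^{-1/2}|\varphi(x/2t)|+o(1)$ in $L^2$ [16, Theorem IX.31]. Since $g_n\to P_cg$ in $L^2$, it follows that
$$\int_{k_1}^{k_2}|\hat g|^2dk=\lim_{t\to\infty}\int_{2k_1t}^{2k_2t}|e^{-itH}P_cg|^2dx\le2(k_2-k_1)\,d^2\|g\|_1^2.$$
As $\hat g$ is continuous, $|\hat g(k)|\le\sqrt2\,d\|g\|_1$ for every $k$. Take the supremum over $g$ with $\|g\|_1=1$. ∎

In particular, $D(t)$ never decays faster than $t^{-1/2}$.

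## 5. Proof of Theorem D

We use the classical description of the Friedrichs realization [15]. If $\tau u_0=0$, $u_0>0$ near $0$ and $\int_0u_0^{-2}=\infty$, then its boundary condition is $\lim_{x\to0}W(u_0,g)(x)=0$. The condition is redundant in the limit point case.

**Lemma 5.** *Suppose such a solution $u_0$ is positive and nondecreasing on $(0,x_0]$. Then the Friedrichs realization satisfies (H2), and*
$$|\phi(k^2,x)|\le4|\phi(k^2,r)|\qquad(0<x\le r\le x_0,\ 0\le k\le1/r).$$

*Proof.* Put $\phi=u_0h$, where
$$h(z,x)=1-z\int_0^x\int_0^s\frac{u_0(y)^2}{u_0(s)^2}h(z,y)\,dy\,ds.\tag{11}$$
The ratio is at most $1$. So iteration gives a real entire solution with $|h-1|\le\cosh(|z|^{1/2}x)-1$. Then $\tau\phi=z\phi$, the function $\phi$ is bounded near $0$, and $W(u_0,\phi)=u_0^2h'\to0$. The inequality follows from $\cosh1/(2-\cosh1)<4$. ∎

*Proof of Theorem D(a).* With $s=\log x$ and $u_0=\sqrt x\,w(s)$, the equation $\tau u_0=0$ becomes $\ddot w=(x^2V+\frac14)w$. The coefficient is nonnegative. So solutions with $w_n(-n)=0<\dot w_n(-n)$ are positive and increasing on $(-n,\infty)$. Normalize them by $w_n(0)^2+\dot w_n(0)^2=1$. A subsequence converges to a nontrivial, nonnegative, nondecreasing solution $w$ on $\mathbb R$, which is necessarily positive.

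Lemma 5 now applies for every $x_0$. Together with (5) it gives $|\Psi|\le4e^{M/2}$. For $z\le0$, (11) gives $h\ge1$, so $\phi(z,\cdot)\notin L^2$. Hence $P_c$ is the identity, and Theorem B finishes the proof. ∎

*Proof of Theorem D(b).* We use trapping, as in the counterexample of Duyckaerts [3]. Let
$$V=\sum_{j\ge7}j^2r_j^{-2}\mathbf 1_{[r_j,2r_j]}.$$
Choose $r_j\ge1$ growing so fast that $r_{j+1}\ge4r_j$, that $\int_{2r_j}^\infty V\le1/r_j$, and that $4j^2\le\min(\omega(x),x^{1/4})$ for $x\ge r_j$. Then $V\le\min(\omega,x^{1/4})x^{-2}$, so Proposition 4 applies.

Let $k_j^2$ be the lowest Dirichlet eigenvalue on $(0,2r_j)$. Since $V\ge0$ and $V=0$ on $(r_j/2,r_j)$, we have $\pi/2\le k_jr_j\le2\pi$. Now $\Psi(k_j,2r_j)=0$, so (5) gives $|\Psi'(k_j,2r_j)|\ge k_j/2$. Solving the equation on $[r_j,2r_j]$ yields
$$|\Psi(k_j,r_j)|\ge\frac\pi4\,\frac{\sinh m_j}{m_j},\qquad m_j=(j^2-k_j^2r_j^2)^{1/2}\to\infty.$$
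Thus $\Psi$ is unbounded, and $t^{1/2}D(t)\to\infty$. ∎

## 6. Asymptotically inverse-square potentials

Assume (AS). Constants may now depend on $H$. The following lemma is of classical Perron and Hartman–Wintner type (cf. [6]).

**Lemma 6.** *Let $a_\infty=l(l+1)$ with $l\ge0$. For each $\nu\in\{l+1,-l\}$ there is a real solution $u_\nu$ of $\tau u_\nu=0$ with $xu_\nu'/u_\nu\to\nu$ as $x\to\infty$. If $\int_1^\infty x|V-a_\infty x^{-2}|<\infty$, then $u_\nu\sim cx^\nu$ with $c\ne0$. The same statements hold at $0$ when $a_0\ge0$.*

*Proof.* Put $s=\log x$, $p(s)=x^2V-a_\infty$ and $xu_\nu'/u_\nu=\nu+w(s)$. The equation becomes
$$\dot w=(1-2\nu)w+p-w^2,\qquad|1-2\nu|\ge1.$$
Let $\mathcal E$ be convolution with the exponentially decaying fundamental solution of $d/ds-(1-2\nu)$, restricted to $[s_0,\infty)$. It has norm at most $1$ on $L^1$ and on the space $C_0$ of continuous functions vanishing at infinity.

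Since $\int_s^{s+1}|p|\to0$, we have $\mathcal Ep\in C_0$, with norm at most $\frac18$ if $s_0$ is large. So $w\mapsto\mathcal E(p-w^2)$ is a contraction of the ball of radius $\frac14$ in $C_0$, and its fixed point gives $u_\nu$. If $p\in L^1$, the iterates starting at $0$ satisfy $\|w_{n+1}\|_1\le\|p\|_1+\frac14\|w_n\|_1$. Then $w\in L^1$ and $u_\nu\sim cx^\nu$. At $0$, replace $s$ by $-s$. ∎

Since $u_{-l}/u_{l+1}\to0$, every solution that is not a multiple of $u_{-l}$ has exponent $l+1$ at infinity.

**Lemma 7.** *(H2) holds, and $B^*(\mu)<\infty$ for every $\mu>0$. For each $x_1$, the function $\phi(k^2,\cdot)$ is bounded on $(0,x_1]$, uniformly for small $k\ge0$. If $a_\infty<0$, then $\Psi$ is bounded.*

*Proof.* For a solution of $\tau y=k^2y$, the vector $Y=(y,xy')^T$ satisfies
$$xY'=\begin{pmatrix}0&1\\a&1\end{pmatrix}Y+\begin{pmatrix}0&0\\x^2V-a-k^2x^2&0\end{pmatrix}Y.$$
If $a<0$, both eigenvalues of the first matrix have positive real part. Gronwall's inequality in the variable $\log x$ then gives $c,C>0$ such that, for $x\le r\le1/k$,
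$$|Y(x)|\le C\Big(\frac xr\Big)^c\exp\Big(C\int_x^r|\xi^2V(\xi)-a|\frac{d\xi}\xi\Big)|Y(r)|.\tag{12}$$

From now on let $Y$ be formed from $\phi(k^2,\cdot)$. We claim that for some $x_0>0$,
$$|\phi(k^2,x)|\le C|Y(r)|\qquad(0<x\le r\le x_0,\ 0\le k\le1/r).\tag{13}$$
If $a_0\ge0$, this and (H2) follow from Lemmas 6 and 5. If $a_0<0$, use (12) with $a=a_0$. By (AS), the integral in (12) is at most $\varepsilon(1+\log(r/x))$, with $\varepsilon$ as small as we like when $x_0$ is small. Thus all solutions satisfy (13). In particular $0$ is limit circle, and (H2) holds.

For $k\ge\mu$, take $r=\min(x_0,1/k)$. Then $kr\ge\min(\mu x_0,1)$, so (5) and (13) give $B^*(\mu)<\infty$. The uniform bound on $(0,x_1]$ follows from (13) with $r=x_0$ and continuity.

If $a_\infty<0$, use (12) with $a=a_\infty$. For a large fixed $x_1$ it gives $|Y(x)|\le C|Y(1/k)|$ on $[x_1,1/k]$. For small $k$ we also have $\sup_{x\le x_1}|\phi(k^2,x)|\le C\le C'|Y(x_1)|$. Since $|Y(1/k)|\asymp A(k)$ by (5), $B(k)$ is bounded as $k\to0$. ∎

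It remains to study small $k$ when $a_\infty=l(l+1)$, $l\ge0$. Put
$$Q(r)=\frac{U(r)}{r|u(r)|}.$$

**Lemma 8.** *We have $L<\infty$, and for large $r=1/k$,*
$$A(k)\asymp Q(r),\qquad B(k)\asymp1+\frac{u^*(r)}{Q(r)}.$$

*Proof.* The solution $u$ has one of the exponents $l+1$, $-l$ at infinity. Let $v$ be a real zero-energy solution with the other exponent and $W(u,v)=1$. Choose $x_1\ge1$ so large that on $[x_1,\infty)$:

* $u$ and $v$ do not vanish, and $xu'/u$ and $xv'/v$ are bounded;
* $|uv|\asymp x$, which follows from $1=uv\,(v'/v-u'/u)$;
* the solution with exponent $l+1$ has increasing modulus.

On this half-line $|u|$ and $|v|$ change by bounded factors over dyadic intervals. Consequently
$$xu^2\lesssim U,\qquad x^2|u|\lesssim U|v|,\qquad|u|\lesssim Q,\tag{14}$$
and $U$ also changes by bounded factors over dyadic intervals.

Both $U|v|$ and $Uv^2$ are comparable to increasing functions. In the exceptional case this is clear. Otherwise $U\asymp xu^2$, so they are comparable to $x^2|u|$ and $x^3$.

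Let $z=k^2$ and $e=\phi(z,\cdot)-u$. With $\alpha=W(e,v)$ and $\beta=W(u,e)=W(u,\phi)$, we have $e=\alpha u+\beta v$ and $e'=\alpha u'+\beta v'$. By the equation and (1),
$$\alpha'=z(u+e)v,\qquad\beta=-zU-z\int_0^xue.$$
Holomorphy in $z$ gives $\alpha(x_1)=O(z)$ and $\int_0^{x_1}|ue|=O(z)$.

For $0<\varepsilon\le1$, let $X$ be the maximum of $|e|/(zU|v|)$ on $[x_1,\varepsilon r]$. On this interval, with $C$ independent of $\varepsilon$ and $k$,
$$|\beta+zU|\le Cz^2+Xz^2\int_{x_1}^xU|uv|\le C(1+X)z^2x^2U,$$
$$|\alpha u|\le C|u|\big(zx^2+Xz^2xUv^2\big)\le C(1+Xzx^2)\,zU|v|.$$
Since $zx^2\le\varepsilon^2$, we get $X\le C+C\varepsilon^2X$. Fix $\varepsilon$ sufficiently small. Then on $[x_1,\varepsilon r]$,
$$|e|+x|e'|\lesssim zU|v|\lesssim Q(r),\qquad W(u,\phi)=-zU\big(1+O(zx^2)\big),\tag{15}$$
where the $O$-term has modulus at most $\frac12$.

At $x=\varepsilon r$, (5) gives $A(k)\asymp|\phi|+r|\phi'|$. By (14) and the first part of (15), this is $\lesssim Q(r)$. The second part gives
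$$r^{-2}U(r)\lesssim|W(u,\phi)(\varepsilon r)|\lesssim|u(r)|A(k)/r.$$
Hence $A(k)\asymp Q(r)$.

We now have three estimates, from Lemma 7, (15) and (5) respectively:
$$|\Psi|\lesssim\frac1{Q(r)}\ \text{ on }(0,x_1],\qquad\Psi=\frac u{A(k)}+O(1)\ \text{ on }[x_1,\varepsilon r],\qquad|\Psi|\lesssim1\ \text{ on }[\varepsilon r,\infty).$$
Since $\sup_{[x_1,\varepsilon r]}|u|\asymp u^*(r)\gtrsim1$ and $B\ge1$, the formula for $B$ follows. The same estimates and (14) give
$$k\int_0^r\Psi^2dx\lesssim1+\frac{U(r)}{rQ(r)^2}=1+\frac{ru(r)^2}{U(r)}\lesssim1.$$
Together with Lemma 7, this shows $L<\infty$. ∎

For the lower bound in Theorem C we need a true asymptotic formula.

**Lemma 9.** *If $H$ is exceptional, then $A(k)/Q(1/k)$ has a finite positive limit as $k\to0$.*

*Proof.* We may assume $u>0$ near infinity. Since $xu'/u\to-l$, we have $u(rs)/u(r)\to s^{-l}$ in $C^1_{\rm loc}(0,\infty)$. By Karamata's theorem [1, §1.5], $U(rs)/U(r)\to s^\sigma$, where $\sigma=\max(1-2l,0)$.

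With $r=1/k$, the function $y_k(s)=\phi(k^2,rs)/Q(r)$ solves $-y''+r^2V(rs)y=y$. By (AS), $r^2V(rs)\to l(l+1)s^{-2}$ in $L^1_{\rm loc}(0,\infty)$. By Lemma 8 and (5), every sequence $k\to0$ has a subsequence along which $A(k)/Q(r)\to c\in(0,\infty)$ and $y_k\to y$ in $C^1_{\rm loc}$. The limit satisfies
$$-y''+l(l+1)s^{-2}y=y,\qquad\lim_{s\to\infty}(y^2+y'^2)=c^2,$$
the second statement by (5). Passing to the limit in (15) gives
$$W(s^{-l},y)=-s^\sigma+O(s^{\sigma+2})\qquad(s\to0).\tag{16}$$

It suffices to show that at most one solution satisfies (16), for then $c$ does not depend on the subsequence. Let $\tilde y$ be the difference of two such solutions. Then
$$\tilde W:=W(s^{-l},\tilde y)=s^{-2l}(s^l\tilde y)'=O(s^{\sigma+2}),$$
so $\tilde y=c's^{-l}+O(s^{l+\sigma+3})$ for some $c'$. Integrating $\tilde W'=-s^{-l}\tilde y$ over $[s,2s]$ gives $c's^{1-2l}=O(s^{\sigma+2})$, so $c'=0$. Hence $\tilde y=o(s^{l+1})$. No nontrivial combination of $\sqrt sJ_{l+1/2}$ and $\sqrt sY_{l+1/2}$ is that small at $0$. Thus $\tilde y=0$. ∎

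## 7. Proofs of Theorems C and A

*Parts 1–3 of Theorem C.* By Theorem B and Lemma 7, (DE) is equivalent to boundedness of $B(k)$ as $k\to0$. For $a_\infty<0$ this boundedness is part of Lemma 7. For $a_\infty\ge0$ we apply Lemma 8.

If $H$ is not exceptional, then $u^*(r)\asymp|u(r)|\lesssim Q(r)$, so $B$ is bounded.

If $H$ is exceptional and $l=0$, then $|u|$ is slowly varying. So $U(r)\sim ru(r)^2$, and $B(1/r)\asymp u^*(r)/|u(r)|$. This proves part 2.

If $H$ is exceptional and $l>0$, then $u$ is bounded, so $B(1/r)\asymp1+1/Q(r)$. The function $1/Q$ is regularly varying with index
$$1-l-\max(1-2l,0)=\min(l,1-l).$$
It is therefore bounded if $l>1$ and unbounded if $0<l<1$. For $l=1$ it is comparable to $r|u(r)|$. This proves parts 1 and 3, and the failure of (DE) in part 4.

*Small times.* Put $S(k)=Q(1/k)^{-2}$. For large $r$,
$$\int_0^{1/r}S(k)\,dk=\int_r^\infty\frac{u^2}{U^2}\,dx=\frac1{U(r)}-\frac1{U(\infty)}.\tag{17}$$
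So $B\in L^2(0,1)$ when $H$ is exceptional and $l>0$. The same holds for exceptional $H$ with $l=0$, since slow variation gives $B(k)=O(k^{-1/4})$. In the other cases $B$ is bounded. Thus (10) with $\mu=t^{-1/2}$ and Lemma 7 give $D(t)\lesssim t^{-1/2}$ for $t\le1$.

*Part 4.* Here $B^2\asymp S$ near $0$, and $S$ is regularly varying at $0$ with index $-\gamma$, where $\gamma=2\min(l,1-l)\in(0,1]$. Put $\kappa=t^{-1/2}$ and $\Omega=\int_0^\kappa S$. By (17), we must show $D(t)\asymp\Omega$.

The uniform convergence theorem, Karamata's theorem and Potter's bound [1, §1.5] give, for small $\mu$ and as $\kappa\to0$,
$$B^*(\mu)^2\le CS(\mu),\qquad\frac{\kappa S(\kappa)}\Omega\to1-\gamma,\qquad\frac{S(\kappa s)}{S(\kappa)}\le C_{\Lambda,\gamma'}\,s^{-\gamma'}\quad(0<s\le2\Lambda).\tag{18}$$
Here $\Lambda\ge1$ and $\gamma'>\gamma$ are arbitrary but fixed. The upper bound in (10), with $\mu=\kappa$, gives $D(t)\lesssim\Omega+\kappa S(\kappa)\lesssim\Omega$.

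For the lower bound, fix $x_*$ with $u(x_*)\ne0$. By Lemma 9, $\frac2\pi\Psi(k,x_*)^2\sim c_*S(k)$ as $k\to0$, with $c_*>0$.

Suppose first that $\gamma<1$, and take $\mu=\Lambda\kappa$ in (10). Substituting $k=\kappa s$ and using (18) and dominated convergence, we obtain
$$\liminf_{t\to\infty}\frac{D(t)}{\kappa S(\kappa)}\ge c_*\Big|\int_0^\infty\chi(s/\Lambda)e^{-is^2}s^{-\gamma}ds\Big|-C\Lambda^{-\gamma},$$
with $C$ independent of $\Lambda$. As $\Lambda\to\infty$, the right side tends to $\frac{c_*}2\Gamma(\frac{1-\gamma}2)>0$, where $\Gamma$ is Euler's function. Hence $D(t)\gtrsim\kappa S(\kappa)\asymp\Omega$.

If $\gamma=1$, take $\mu=\kappa$. On $[0,2\kappa]$ we have $|\chi(k/\kappa)e^{-itk^2}-1|\le Ck/\kappa$. By (18) with $\gamma'=\frac32$, we have $\int_0^{2\kappa}(k/\kappa)S(k)\,dk\lesssim\kappa S(\kappa)$. So (10) gives
$$D(t)\ge(c_*+o(1))\,\Omega-C\kappa S(\kappa).$$
Since $\kappa S(\kappa)=o(\Omega)$ by (18), again $D(t)\gtrsim\Omega$. ∎

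*Proof of Theorem A.* The moment condition implies (AS) with $a_0=a_\infty=l(l+1)$. If $l<0$, then $a_\infty<0$, and part 1 of Theorem C applies.

Let $l\ge0$. By Lemma 6, $H$ is exceptional exactly when $u\sim cx^{-l}$ with $c\ne0$, that is, when zero is a resonance or eigenvalue. The conditions in parts 2 and 3 of Theorem C then hold automatically. In part 4,
$$\frac1{U(r)}-\frac1{U(\infty)}\asymp r^{-|2l-1|}\quad(l\neq\tfrac12),\qquad\frac1{U(r)}-\frac1{U(\infty)}\asymp\frac1{\log r}\quad(l=\tfrac12).$$
Put $r=|t|^{1/2}$. ∎

**Remark.** The exceptional case occurs for every $l\ge0$, even with $q\in C_c^\infty(0,\infty)$. Take a smooth positive $u$ equal to $x^{l+1}$ near $0$ and to $x^{-l}$ for $x\geq 1$, and put $V=u''/u$.

For $l\in\{0,1\}$, the weight $x$ in Theorem A cannot be replaced at infinity by $\omega(x)x$ for any positive $\omega\to0$. To see this, let $0\le\zeta\in C_c^\infty(0,1)$ be nonzero and put $w(s)=\sum_{j\geq1}j^{-1}\zeta(s-s_j)$. Choose $s_j\ge0$ with $s_{j+1}\ge s_j+1$ and $\omega\le2^{-j}$ on $[e^{s_j},\infty)$. For $x\ge1$, multiply the function $u$ above by $\exp(\pm\int_0^{\log x}w)$, with the minus sign for $l=0$ and the plus sign for $l=1$.

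Then $x^2|q|\lesssim|w|+|\dot w|$ for $x\ge1$. So (AS) holds and $\int_1^\infty\omega\,x|q|<\infty$. But $u\to0$ if $l=0$, and $xu\to\infty$ if $l=1$. By parts 2 and 3 of Theorem C, (DE) fails.
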